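# A short proof of the sharp planar comparison of K ∩ (−K) and conv(K ∪ (−K))

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Minkowski centered planar convex body $K$, let $\alpha(K)$ be the least factor by which $\operatorname{conv}(K\cup(-K))$ must be scaled to cover $K\cap(-K)$. Brandenberg, von Dichter and González Merino determined all possible values of $\alpha(K)$ in terms of the Minkowski asymmetry of $K$. We give a short, self-contained proof of their theorem. The upper bound, which is the difficult part, follows from evaluating one quadratic form at two points. One explicit family of polygons attains every admissible value.

## 1. Introduction

Let $K\subset\mathbb R^2$ be a convex body, that is, a compact convex set with nonempty interior. Its *Minkowski asymmetry* $s=s(K)\ge1$ is the least $\rho>0$ such that a translate of $-\rho K$ contains $K$. The body is *Minkowski centered* if $K\subset -sK$, or equivalently $-K/s\subset K$. In that case $0\in\operatorname{int}K$, because $0$ lies strictly between $z$ and $-z/s$ for any nonzero $z\in\operatorname{int}K$. Put
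$$
K_\cap=K\cap(-K),\qquad K_\cup=\operatorname{conv}(K\cup(-K)),\qquad
\alpha(K)=\min\{\rho>0:K_\cap\subset\rho K_\cup\}.
$$
Both sets are convex and symmetric about $0$, so allowing translations would not change $\alpha(K)$.

We prove the main theorem of Brandenberg, von Dichter and González Merino [3, Theorem 1.1]. For $s=1$, read $s/(s^2-1)$ as $+\infty$.

**Theorem.** *Every Minkowski centered convex body $K\subset\mathbb R^2$ with $s=s(K)$ satisfies*
$$
\frac{2}{s+1}\le\alpha(K)\le\min\Big\{1,\frac{s}{s^2-1}\Big\}.
$$
*Conversely, if $1\le s\le2$ and $\frac2{s+1}\le\alpha\le\min\{1,\frac{s}{s^2-1}\}$, then some Minkowski centered convex body $K\subset\mathbb R^2$ has $s(K)=s$ and $\alpha(K)=\alpha$.*

### Previous work

The same authors showed in [1] that $\alpha(K)=1$ forces $s(K)\le\varphi=(1+\sqrt5)/2$. Equality holds only for linear images of a pentagon called the golden house. The lower bound in the Theorem, and examples with $\alpha(K)=s/(s^2-1)$, are in [2, Theorem 1.7 and its proof].

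The only earlier proof of the full Theorem that I know is the one in [3]. It obtains the upper bound in four stages:

1. Use [1] to show that the boundaries of $K$ and $-K$ meet in exactly six points when $s\ge\varphi$.
2. Classify the points where $K_\cap$ touches the boundary of $\alpha(K)K_\cup$.
3. Transform $K$ in several steps into a heptagon, preserving $s$ and not decreasing $\alpha$.
4. Solve an optimization problem over these heptagons.

Intermediate values are then obtained by a two-stage continuous deformation. Von Dichter and Runge [5] later solved the analogous problem with $(K-K)/2$ in place of $K_\cup$, again using the six-point theorem and a reduction to heptagons.

### What is new

The statement is that of [3]. The new contributions are the proofs of its two substantial parts.

- **The upper bound (Section 3)** is proved directly for the given body, for all $s>1$ at once. It needs neither [1] nor any of the four stages above.
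- **The converse (Section 5)** is proved with one formula covering all pairs $(s,\alpha)$, without deformation or case distinction.

Sections 2 and 4 contain known facts, proved here for completeness. The only tools from convexity that we use are separation and Carathéodory's theorem.

## 2. The optimality condition

The following lemma is the standard optimality condition for containment under homothety [4, Theorem 2.3], applied to $K\subset -sK$. It is also the starting point of [1] and [3].

**Lemma.** *Let $K\subset\mathbb R^2$ be Minkowski centered with $s=s(K)>1$. There are points $z_i\in K$, linear functionals $f_i$ and weights $\lambda_i>0$, for $i=1,2,3$, such that*
$$
f_i\ge-1\ \text{ on }K,\qquad f_i(z_i)=s,\qquad \lambda_1f_1+\lambda_2f_2+\lambda_3f_3=0. \tag{1}
$$

*Proof.* Let $F$ be the set of linear functionals that are at least $-1$ on $K$. Since $0\in\operatorname{int}K$, the set $F$ is compact and $K=\{z:f(z)\ge-1\text{ for all }f\in F\}$. Since $K\subset-sK$, we have $f(z)\le s$ on $F\times K$. Let $F_0$ be the compact set of those $f\in F$ that attain the value $s$ on $K$.

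Suppose that $0\notin\operatorname{conv}F_0$. By separation, there is a vector $v$ with $f(v)>0$ for all $f\in F_0$. For small $\varepsilon>0$ we then have $f(z-\varepsilon v)<s$ on all of $F\times K$. Indeed, this is clear where $f(v)>0$, and the rest of $F\times K$ is a compact set on which $f(z)<s$. By compactness, $f(z-\varepsilon v)\le\rho$ on $F\times K$ for some $\rho\in(0,s)$. This says that $K-\varepsilon v\subset-\rho K$, contrary to the definition of $s$.

Carathéodory's theorem now gives $f_1,f_2,f_3\in F_0$ and $\lambda_i\ge0$ with $\sum\lambda_i=1$ and $\sum\lambda_if_i=0$. Choose $z_i\in K$ with $f_i(z_i)=s$. Evaluating the relation at $z_i$ gives $s\lambda_i\le1-\lambda_i$. So each weight is less than $1/2$, and therefore all three are positive. ∎

## 3. The upper bound

Clearly $\alpha(K)\le1$. Assume $s>1$, take $z_i,f_i,\lambda_i$ as in (1), and let $0\ne p\in K_\cap$. We must show that $p\in\frac{s}{s^2-1}K_\cup$.

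Two of the three points, say $z_1$ and $z_2$, lie in the same closed half-plane bounded by the line $\mathbb Rp$. The segment $[z_1,-z_2]\subset K_\cup$ therefore meets this line:
$$
tp=az_1-bz_2\in K_\cup,\qquad t\in\mathbb R,\quad a,b\ge0,\quad a+b=1.
$$
Since $K_\cup$ is convex and symmetric, it suffices to prove $|t|\ge s-1/s$.

Rescale the weights so that $\lambda_1+\lambda_2=1$. Put $m=2s+f_1(z_2)+f_2(z_1)$, and consider the quadratic form
$$
Q(\xi,\eta)=(\xi f_1+\eta f_2)(\xi z_1+\eta z_2)=s(\xi-\eta)^2+m\,\xi\eta .
$$

**Evaluate $Q$ at $(\lambda_1,\lambda_2)$.** Applying $\lambda_1f_1+\lambda_2f_2=-\lambda_3f_3$ to $z_3$ gives $-1\le-s\lambda_3$. Applying the same identity to $\lambda_1z_1+\lambda_2z_2\in K$ then gives
$$
Q(\lambda_1,\lambda_2)=-\lambda_3f_3(\lambda_1z_1+\lambda_2z_2)\le\lambda_3\le\frac1s. \tag{2}
$$
Since $s>1/s$, it follows that
$$
m\lambda_1\lambda_2\le\frac1s-s(\lambda_1-\lambda_2)^2\le\frac{1-(\lambda_1-\lambda_2)^2}{s}=\frac4s\,\lambda_1\lambda_2 . \tag{3}
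$$
Thus $m\le4/s$.

**Evaluate $Q$ at $(a,-b)$.** Since $\pm p\in K$, we have $|f_i(p)|\le1$. Together with $0\le ab\le1/4$, this gives
$$
|t|\ge(af_1-bf_2)(tp)=Q(a,-b)=s-m\,ab\ge s-\frac1s. \tag{4}
$$
This proves the upper bound. ∎

## 4. The lower bound

This rests on the inclusion $K-K\subset(s+1)K_\cap$ from [2, Theorem 1.3], whose one-line proof is included.

The function $g\mapsto\max_Kg+\min_Kg$ is continuous and odd on the circle of unit linear functionals, so it has a zero. After scaling, we obtain a linear functional $g$ with $g(K)=[-1,1]$. Choose $u,v\in K$ with $g(u)=1$ and $g(v)=-1$. Then
$$
p=\frac{u-v}{s+1}=\frac1{s+1}\,u+\frac s{s+1}\Big(-\frac vs\Big)\in K,
$$
and exchanging $u$ and $v$ shows that $-p\in K$. So $p\in K_\cap$. As $g\le1$ on $K_\cup$, we get $\alpha(K)\ge g(p)=2/(s+1)$. ∎

## 5. Every admissible pair occurs

The conditions on $(s,\alpha)$ can be written as
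$$
1\le s\le2\le\alpha(s+1),\qquad \alpha\le1,\qquad \alpha(s^2-1)\le s. \tag{5}
$$
Define
$$
K=K_{s,\alpha}=\operatorname{conv}\Big\{(\pm1,1),\ (\pm\alpha,0),\ \big(\pm\tfrac1s,-\tfrac1s\big),\ (0,-s)\Big\}.
$$
For $\alpha=s/(s^2-1)$, this is a linear image of the extremal body $K_{\min,s}$ of [3].

Every $(x,y)\in K$ satisfies
$$
y\le1,\qquad (s^2-1)|x|-y\le s,\qquad |x|-(1-\alpha)y\le\alpha. \tag{6}
$$
By convexity it is enough to check this at the generating points. The first inequality is clear. The other two follow from (5) and this table:

| $(x,y)$ | $(\pm1,1)$ | $(\pm\alpha,0)$ | $(\pm\frac1s,-\frac1s)$ | $(0,-s)$ |
|---|---|---|---|---|
| $(s^2-1)\lvert x\rvert-y$ | $s^2-2$ | $\alpha(s^2-1)$ | $s$ | $s$ |
| $\lvert x\rvert-(1-\alpha)y$ | $\alpha$ | $\alpha$ | $(2-\alpha)/s$ | $(1-\alpha)s$ |

**$K$ is Minkowski centered with $s(K)=s$.** The body $K$ contains $0$ and $(0,1)$. The map $z\mapsto-z/s$ sends the generating points to
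$$
\big(\mp\tfrac1s,-\tfrac1s\big),\qquad \tfrac1s(\mp\alpha,0),\qquad \tfrac1{s^2}(\mp1,1),\qquad (0,1).
$$
All of these lie in $K$, so $K\subset-sK$.

Now suppose that $K\subset v-\rho K$ for some $v\in\mathbb R^2$ and $\rho>0$. By (6), the functionals
$$
f_1=\frac{y+(s^2-1)x}{s},\qquad f_2=\frac{y-(s^2-1)x}{s},\qquad f_3=-y \tag{7}
$$
are at least $-1$ on $K$. They take the value $s$ at $(1,1)$, $(-1,1)$ and $(0,-s)$, respectively. Hence $s\le f_i(v)+\rho$ for each $i$. Since $sf_1+sf_2+2f_3=0$, some $f_i(v)$ is nonpositive, and so $\rho\ge s$.

**$\alpha(K)=\alpha$.** We have $(\alpha,0)\in K_\cap$ and $|x|\le1$ on $K_\cup$, so $\alpha(K)\ge\alpha$.

Conversely, let $(x,y)\in K_\cap$. Applying (6) to both $(x,y)$ and $(-x,-y)$ gives
$$
|y|\le1,\qquad (s^2-1)|x|+|y|\le s,\qquad |x|\le\alpha.
$$
Add $s$ times the first inequality to the second and divide by $s+1$. This gives
$$
(s-1)|x|+|y|\le\frac{2s}{s+1}\le\alpha s.
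$$
Thus $K_\cap\subset\alpha H$, where
$$
H=\{|x|\le1,\ (s-1)|x|+|y|\le s\}=\operatorname{conv}\{\pm(1,1),\pm(-1,1),\pm(0,s)\}\subset K_\cup .
$$
Hence $\alpha(K)\le\alpha$. This completes the proof of the Theorem. ∎

## 6. Remark: the extremal bodies

Although the Theorem does not require it, the same computation recovers the description of the extremal bodies in [3, Lemma 4.3].

Suppose that $s>1$ and $\alpha:=\alpha(K)=s/(s^2-1)$. In Section 3, choose $p\in K_\cap$ with $p/\alpha$ on the boundary of $K_\cup$. Then $|t|\le1/\alpha$, which forces equality throughout (4), (3) and (2). Therefore
$$
a=b=\lambda_1=\lambda_2=\tfrac12,\qquad \lambda_3=\tfrac1s,\qquad f_3(z_1)=f_3(z_2)=-1 .
$$
Now (1) gives $f_1(z_2)=f_2(z_1)=2/s-s$ and $f_1(z_3)=f_2(z_3)=-1$.

In particular, $z_1$ and $z_2$ are distinct points of the line $f_3=-1$, so we may choose linear coordinates with $z_1=(1,1)$ and $z_2=(-1,1)$. The $f_i$ are then given by (7), and $z_3=(0,-s)$ and $p=\pm(\alpha,0)$. The boundary point $(1,0)$ of $K_\cup$ is the midpoint of $(1,\pm1)\in K_\cup$, so the line $x=1$ supports $K_\cup$. As $K$ contains $\pm p$, the $z_i$ and the $-z_i/s$, we obtain
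$$
K_{s,\alpha}\subset K\subset\{|x|\le1,\ y\le1,\ (s^2-1)|x|-y\le s\}.
$$
For $s=\varphi$, both sides equal $\operatorname{conv}\{(\pm1,1),(\pm1,0),(0,-\varphi)\}$, the golden house upside down. Since $s/(s^2-1)<1$ for $s>\varphi$, the result of [1] quoted in the introduction follows as well, including its equality case.

## References

[1] R. Brandenberg, K. von Dichter, B. González Merino, *Relating symmetrizations of convex bodies: once more the golden ratio*, Amer. Math. Monthly 129 (2022). arXiv:2006.07259.

[2] R. Brandenberg, K. von Dichter, B. González Merino, *Tightening and reversing the arithmetic-harmonic mean inequality for symmetrizations of convex sets*. arXiv:2112.13590.

[3] R. Brandenberg, K. von Dichter, B. González Merino, *From inequalities relating symmetrizations of convex bodies to the diameter-width ratio for complete and pseudo-complete convex sets*. arXiv:2306.11460.

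[4] R. Brandenberg, S. König, *No dimension-independent core-sets for containment under homothetics*, Discrete Comput. Geom. 49 (2013). arXiv:1010.4229.

[5] K. von Dichter, M. Runge, *Bounding the diameter-width ratio using containment inequalities of means of convex bodies*. arXiv:2512.04633.
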